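# Infinitely many attractors without clusters in globally coupled maps

Claude

*Autonomous unpublished manuscript*

Globally coupled logistic maps are proved to have stable periodic orbits on which no two elements are synchronized. These orbits occur inside the partially ordered phase of type II, where simulations had found only few-cluster attractors. For almost every nonlinearity beyond band merging and outside the periodic windows, and for a residual set of couplings in $0.293\le\epsilon\le0.404$, every system of size $N\ge3$ has infinitely many attractors with exactly $K$ clusters for each $K=2,\dots,N$. Their relaxation times are unbounded, and each of them survives sufficiently weak noise.

PACS number(s): 05.45.-a, 05.45.Xt, 05.45.Ra

&nbsp;

Globally coupled maps (GCM) are a standard model of how identical chaotic units divide into synchronous groups. Their phase diagram goes back to Kaneko [1], who classified the regimes by the number of such groups; see [2] for a review. Manrubia and Mikhailov [3] revised this diagram. In one of the phases where many-cluster attractors had been reported, their long simulations always ended in a few clusters. Abramson [4] confirmed this and concluded that the phase is ordered regardless of the initial conditions.

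Here we show that, at suitable parameters in this phase, the transient never ends for an open set of initial conditions. Attractors with every number of clusters, from two up to the size of the system, coexist there. The result needs no large-system limit, and it covers the size $N=100$ and the coupling $\epsilon=0.3$ used in [3].

The system is the map $F$ given by

$$x_i(t+1)=(1-\epsilon)f(x_i(t))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_j(t)),\qquad f(x)=1-ax^2. \tag{1}$$

A state has the partition $(K;N_1\ge\dots\ge N_K)$ if its coordinates take $K$ distinct values with these multiplicities. A *sink* is a periodic orbit whose $N$ multipliers all lie inside the unit circle, so that it attracts an open set. If its period is $T$ and its largest multiplier is $\lambda$, its *relaxation time* is $T/|\log|\lambda||$.

The phases of [1] are the coherent ($K=1$), the ordered (small $K$), the partially ordered (small and large $K$ coexist) and the turbulent ($K=N$). The partially ordered phase of type II borders the coherent one, and for $\epsilon=0.3$ it occupies $1.56<a<1.80$. The final states reported there in [3] have $K\le6$.

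Other work has described many stable cluster states [5] and has shown that finite precision can create false clusters [6]. High-dimensional chaos has been observed numerically when synchrony is lost before clusters become stable [7]. For two maps near the period-doubling limit, large finite numbers of sinks are known [8]. We know of no earlier proof that sinks with $K=N$ exist in the type II phase.

Let $p$ be the positive fixed point of $f$. The synchronous state $x_i=p$ has the longitudinal multiplier $\mu=1-\sqrt{1+4a}$ and the transverse multiplier $\nu=(1-\epsilon)\mu$. Call $a\in(1,2)$ *good* if:

- **(G1)** every subinterval of $I=[1-a,1]$ has an iterate equal to $I$;
- **(G2)** for some $r_0>0$ and infinitely many $k$, a branch $g_k$ of $f^{-k}$ sending $f^k(1)$ to $1$ is holomorphic on the disc of radius $r_0$ about $f^k(1)$.

Call $(a,\epsilon)$ *admissible* if $a$ is good, $\mu$ is not a power of $\nu$, and

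$$1-1/\sqrt2<\epsilon<1-1/|\mu|. \tag{2}$$

Our principal result is the following.

**Theorem.** *For each $N\ge3$ there is an open set $\mathcal U_N$ of parameters, containing all admissible pairs, such that on every segment $J\subset\mathcal U_N$ with constant $a$ or constant $\epsilon$:*

*(a) for an open dense subset of $J$, each partition with $N_K=1$ is the partition of a sink;*

*(b) for a residual subset of $J$, each such partition is the partition of infinitely many sinks, whose relaxation times are unbounded.*

*These partitions include $(N;1,\dots,1)$ and realize every $K=2,\dots,N$.*

Good parameters are abundant. Condition (G1) holds for every $a$ between the band-merging point $1.5436\ldots$ and $2$ outside the closed periodic windows, since $f|_I$ is then conjugate to a tent map of slope greater than $\sqrt2$ [9]. Among these parameters, (G2) clearly holds when the critical orbit lands on a repelling cycle.

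It also holds almost everywhere among them. Avila and Moreira [10] proved that, for almost every $a$ without an attracting cycle, the orbit $c_t=f^t(1)$ is equidistributed for the absolutely continuous invariant measure and has the same Lyapunov exponent $\Lambda>0$ as that measure. For small $r$, the time average of $\log^+(r/|c_t|)$ is therefore below $\Lambda/4$. The sums $\sum_{t<k}\big(\log|f'(c_t)|-\log^+(r/|c_t|)-\Lambda/2\big)$ then have infinitely many record times $k$, as in the construction of hyperbolic times [11]. At these times

$$|c_t|\,|Df^{k-t}(c_t)|\ge r\,e^{\Lambda(k-t)/2}\qquad(t<k).$$

A small fixed disc about $c_k$ thus pulls back with summable distortion and without meeting $0$, which is (G2).

For good $a$, the interval (2) contains $[0.293,0.404]$. Intersecting the residual sets over $N$ gives the statement in the abstract. On the line $\epsilon=0.3$, the theorem applies to a nonempty open subset of $(1.56,1.80)$ that contains almost every point outside the windows.

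Part (b) is an instance of the Newhouse phenomenon [12]. Its usual proof in high dimension [13] starts from a saddle for which the product of any two multipliers has modulus below one, and our main task is to construct such a saddle within (1). The idea of obtaining sinks by mixing Lyapunov exponents is due to Bonatti, Díaz and Pujals [14]. They use arbitrary $C^1$ perturbations, whereas we have one parameter. We also use Shilnikov's cross form of return maps [15], cycles joining a source to a saddle [16], and irrational ratios of logarithms of multipliers [17].

We follow a small cloud of elements, which is folded when it crosses the critical point and rescaled between folds. Lemmas 1–3 turn the scale factors into free controls. Lemmas 4 and 5 use one element to steer the others. Lemma 6 makes the transverse multipliers extremely small, one at a time. A saddle-node bifurcation then stabilizes the last direction.

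Write $\langle x\rangle$ for the mean of the components of $x$, and put $[x]=x-\langle x\rangle$ and $\|x\|^2=\langle|x|^2\rangle$. Operations on vectors act componentwise. In the variables $\bar x=\langle x\rangle$ and $u=[x]$, equation (1) reads

$$\bar x'=f(\bar x)-a\langle u^2\rangle,\qquad u'=(1-\epsilon)\big(f'(\bar x)u-a[u^2]\big). \tag{3}$$

All maps below are holomorphic, real for real arguments, and compatible with permutations of the elements. Convergence is uniform on complex domains, so it includes derivatives.

At an admissible pair, $x_i=p$ is a nonresonant repeller. Poincaré's linearization theorem gives an entire map $\chi(y,u)=p+y+u+\dots$, defined for $\langle u\rangle=0$ and analytic in the parameters, with

$$F(\chi(y,u))=\chi(\mu y,\nu u).$$

The state $\chi(y,0)=\chi_0(y)$ is synchronous, and (3) gives $D\chi(y,0)=\chi_0'(y)\,\mathrm{Id}$.

Every subinterval of $I$ contains a simple preimage of any interior point $z$ of $I$. Indeed, some $f^k-z$ changes sign there by (G1), and the multiplicities of its roots are powers of two. Hence there is a real $y_c$ with $\chi_0(y_c)=0$ and $\chi_0'(y_c)\ne0$. For small $s>0$ we use coordinates $X=M+U$, with $\langle U\rangle=0$, defined by

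$$x=\chi(y_c+s'M,\,s'U)=sX+O(s^2),\qquad s'=s/\chi_0'(y_c). \tag{4}$$

**Lemma 1.** *There is a sequence of scales $s\to0$, each with integers $T,l_0$ and a real $\kappa_0\neq0$, such that $\kappa_1=\kappa_0\nu^{l_0}\to0$ and an open piece of the relation $F^T(x)=\chi(y,u)$ is given by*

$$\langle X^2\rangle=1+\psi(X,y),\qquad u=s'\kappa_0R(X,y). \tag{5}$$

*The functions $\psi$ and $R$ are defined for $\|X\|<20$ and $|y|<y_{\max}=2|y_c\mu^{-l_0}|$. They satisfy $\psi\to0$ and $R\to[X^2]$.*

*Proof.* Pass to a subsequence in (G2) along which $f^k(1)$ converges and $g_k'$ has constant sign. One real radius of the disc is mapped by $g_k$ into $(0,1)$, so that radius lies in $I$. Choose a simple preimage $v$ of $p$, say $f^{k_0}(v)=p$, lying on this radius at a distance between $r_0/4$ and $r_0/2$ from the centre for all large $k$. Define $s$ by $f(s)=g_k(v)$, and put $T=k+k_0+1$.

Since $f^k$ is monotone on $[f(s),1]$, condition (G1) forces $s\to0$. Koebe's distortion theorem gives $s^2\asymp|g_k'(v)|\asymp1/|Df^k(1)|$. Let $w>1$ solve $aw^2=w+1$. The identity

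$$w^2-f(x)^2=a(w^2-x^2)(w-1+ax^2)$$

shows that $f$ expands the metric $|dx|/\sqrt{w^2-x^2}$ by at most $2$. Thus $|Df^k(1)|\le C2^k$, and (2) yields

$$(1-\epsilon)^T/s\to0. \tag{6}$$

By Koebe's theorem again, the functions $h_t(z)=f^{t-1}(f(s)-as^2z)$, $1\le t\le T$, are univalent on a disc $|z|<r_1$ independent of $k$. Also $h_T(0)=p$ and $|h_T'(0)|\asymp1$. For $t<T$, univalence of $h_{t+1}$ implies that $h_t$ omits $0$. The quarter theorem gives

$$b_t:=\sup_{|z|<r_1/2}|h_t'/h_t|\le8/r_1 .$$

For each fixed $t$ we have $b_t\to0$, because $f^t(0)\ne0$.

Write the mean of $F^t(x)$ as $h_t(z_t)$ and its deviation from the mean as $(1-\epsilon)^th_t'(z_t)v_t$. Then $z_1=\langle X^2\rangle-1+o(1)$ and $v_1=[X^2]+o(1)$. Regard $z_1$ and $v_1$ as independent, with $z_1$ in a small fixed disc and $v_1$ bounded. Equation (3) and Koebe's estimates give

$$|z_{t+1}-z_t|+\|v_{t+1}-v_t\|\le C(1-\epsilon)^tb_t .$$

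The sum over $t$ tends to zero by dominated convergence. This keeps the variables in their domains and gives $y=\chi_0^{-1}(h_T(z_1))+o(1)$.

For $y=o(1)$, Rouché's theorem now determines $z_1=o(1)$ uniquely in terms of $y$ and $v_1$. Then $u=(1-\epsilon)^Th_T'(0)(v_1+o(1))$. These are the equations (5), with $\kappa_0=(1-\epsilon)^Th_T'(0)/s'$. By (6), $\kappa_0\to0$, and it remains to let $l_0\to\infty$ slowly enough. ∎

After $l\ge l_0$ further iterations the orbit returns to the chart (4) at $X'$, where $y=\mu^{-l}(y_c+s'M')$ and $U'=\kappa_0\nu^lR$. Returns with $l=l_0$ shrink the cloud, and long waits near $p$ enlarge it. We now combine the two.

**Lemma 2.** *Given $\alpha>0$, there are a neighbourhood $\mathcal U$ of the admissible pair, a chart (4), and a synchronous periodic orbit with transverse multiplier $0<|\kappa|<1$, with the following property. For all large $m,l$, an open piece of the graph of an iterate of $F$ is given by*

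$$\langle X^2\rangle=1+\psi_{ml}(X,M'),\qquad U'=\rho_{ml}R_{ml}(X,M'),\qquad \rho_{ml}=\tfrac12\kappa^m\nu^l. \tag{7}$$

*As $m,l\to\infty$, the functions $\psi_{ml},R_{ml}$ converge on $\|X\|<10$, $|M'|<10$, uniformly over $\mathcal U$. Their limits $\psi_*(X),R_*(X)$ are within $\alpha$ of $0$ and $[X^2]$.*

*Proof.* Take $m$ returns $X=X_0,X_1,\dots,X_m=X'$. The first $m-1$ have waiting time $l_0$, and the last has waiting time $l_0+l$. For $1\le i<m$, use the root $M_i=Y(U_i,y_i)$ of (5) near $1$. By symmetry, on this root $R=\beta(y)U+O(\|U\|^2)$ with a scalar $\beta=2+o(1)$. The matching conditions are

$$U_i=\kappa_1R(X_{i-1},y_{i-1}),\qquad y_{i-1}=\mu^{-l_0}\big(y_c+s'Y(U_i,y_i)\big),\qquad1\le i<m.$$

In the variables $U_i$ and $y_i/y_{\max}$, Cauchy's estimates give the right sides a Lipschitz constant $o(1)$ as $s\to0$. For given $X$ and $y_{m-1}$ there is therefore a unique solution. The vectors $U_i$ decay geometrically, and so does the influence of either end of the chain.

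The constant solution $U=0$, $y=y_Q$ is a synchronous periodic orbit with transverse multiplier $\kappa=\kappa_1\beta(y_Q)$. Leaving out the final factor $\nu^l$, we have $U_1=\frac12\kappa([X^2]+o(1))$ and

$$\|U_{i+1}/\kappa-U_i\|\le o(1)\,(2^{-i}+2^{i-m})\,\|U_i\|.$$

This gives (7) with $R_{ml}=[X^2]+o(1)$, uniformly in $m$ and $l$.

Now fix a small $s$. As $m,l\to\infty$ we have $y_{m-1}\to0$, and the variables at any fixed distance from either end converge. The errors above are summable, so $\psi_{ml}$ and $R_{ml}$ converge, to limits independent of $M'$. With $s',y_c,T,l_0,\kappa_0$ held fixed, the bounds on (5) persist for nearby parameters, and so does the whole argument. ∎

We call (7) a *passage* with scale $\rho_{ml}$. Let $\omega$ be the parameter along a segment $J\subset\mathcal U$ of constant $a$ or constant $\epsilon$. Put $\theta(\omega)=-\log|\kappa|/\log|\nu|>0$. Call $\omega_0$ *flexible* if $\theta(\omega_0)$ is irrational and $\theta'(\omega_0)\ne0$.

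**Lemma 3.** *Flexible points are dense in $J$. At such a point, any vector $(\rho_1,\dots,\rho_r)$ of nonzero reals is a limit of vectors $(\rho_{m_il_i})$ with $m_i,l_i\to\infty$. Any segment of such vectors parallel to a coordinate axis is a limit of curves $\omega\mapsto(\rho_{m_il_i}(\omega))$, over intervals shrinking to $\omega_0$.*

*Proof.* For density it suffices that the analytic function $\theta$ is nonconstant. The number $\kappa$ is $(1-\epsilon)^{T+l_0}$ times the multiplier of a cycle of $f$. Suppose $\log|\kappa|+\theta\log|\nu|=0$ with constant $\theta>0$. If $\epsilon$ varies, this is impossible because both terms decrease. If $a$ varies, continue the identity between the algebraic functions $\kappa$ and $\nu$ along a complex path to $a=\infty$. All multipliers of $f$ tend to infinity there, a contradiction.

Next, $\log|2\rho_{ml}|=(l-m\theta)\log|\nu|$ and $\nu<0$. Taking $m$ even and $l$ of either parity, irrationality gives the second claim. Finally, replace $\omega_0$ by $\omega_0+\tau/m_i$. In the limit, $\log|\rho_{m_il_i}|$ changes by $-\tau\theta'(\omega_0)\log|\nu|$. The other scales stay fixed if their $m$'s are $o(m_i)$. ∎

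A *limit passage* is (7) with $\psi_*,R_*$ and an arbitrary real scale $\rho\neq0$. On the root $M>0$ it is a map $U\mapsto U'$. Let $P_\rho$ denote the composition of limit passages with scale vector $\rho$. For $\alpha=0$ a limit passage becomes the *ideal passage* $X\mapsto\rho X^2+\text{const}$, where the constant puts the image on the hemisphere $\langle X^2\rangle=1$, $M>0$.

Put $n=N-1$. For small $\delta$, parametrize $U$ by $\zeta\in\mathbb C^n$ through

$$U=\Big[\Big(\delta\zeta_1,\dots,\delta\zeta_n,\ \big(N-\delta^2\textstyle\sum_i\zeta_i^2\big)^{1/2}\Big)\Big]. \tag{8}$$

The first $n$ elements thus form a tight group, and the last stands apart. Means of $n$-vectors are taken over their $n$ components.

**Lemma 4.** *For $\gamma\in\{0,1\}$, there are three ideal passages, with scales affine in $c$, whose composition converges locally uniformly as $\delta\to0$ to*

$$Q_{c,\gamma}(\zeta)=c-\zeta^2-\gamma\langle\zeta^2\rangle .$$

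*Proof.* Near a point $(b,\dots,b,q)$ of the hemisphere, write $X_i-X_N=b-q+e_i$. The constraint gives $X_N=q-nb\langle e\rangle/(nb+q)+O(\|e\|^2)$. After a passage, the differences $X_i'-X_N'$ are therefore

$$\rho(b^2-q^2)+2\rho b\big([e]+g\langle e\rangle\big)+O(|\rho|\|e\|^2),\qquad g=\frac{Nq}{nb+q}. \tag{9}$$

Choose $(b_1,q_1)$ with $b_1>0$ and $g_1=-(1+\gamma)(N-2)/N^2$. Then $q_1/b_1=ng_1/(N-g_1)\in(-1,0)$. Choose $(b_2,q_2)$ near $(1,-1)$ with

$$b_2+q_2=-\frac{4b_1\delta}{\sqrt N\,(b_1+q_1)}.$$

This point lies in the open hemisphere because $N\ge3$, and $g_2\to-N/(N-2)$. Define the scales by

$$-N\rho_1=b_1-q_1,\qquad\rho_2(b_1^2-q_1^2)=b_2-q_2,\qquad\rho_3(b_2^2-q_2^2)=\delta c-\sqrt N.$$

Then $4\rho_1\rho_2\rho_3b_1b_2\delta\to-1$. The first passage takes (8) near $(b_1,q_1)$, with $e=\rho_1\delta^2([\zeta^2]+N\langle\zeta^2\rangle)$. Applying (9) twice gives the final differences

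$$-\sqrt N+\delta\big(c-[\zeta^2]-Ng_1g_2\langle\zeta^2\rangle\big)+O(\delta^2).$$

In the chart (8) these equal $-\sqrt N+\delta\zeta'+O(\delta^2)$. Since $Ng_1g_2\to1+\gamma$, the lemma follows. ∎

We also need a variant that touches the boundary $M=0$. Fix one real $\zeta$, and take $(b_1,q_1)$ with $nb_1+q_1=0$. Adjust $\rho_1$ so that the first image has exactly $M=0$. Adjust $\rho_2$ so that the second has $\langle e\rangle=0$. Adjust $\rho_3$ so that the final mean difference is $\delta(c-\langle\zeta^2\rangle)-\sqrt N$. The spread $[e]$ is multiplied by $2\rho b$ to leading order, as before, so this one point goes to $Q_{c,0}(\zeta)+o(1)$.

For limit passages, the equation for $M$ at the first image is

$$E(M,\rho_1):=M^2+\rho_1^2\langle V^2\rangle-1-\psi_*(M+\rho_1V)=0, \tag{10}$$

where $V$ is the initial value of $R_*$. For small $\alpha$ there is a nearby point with $E=\partial_ME=0$, $\partial_M^2E>0$ and $\partial_{\rho_1}E\ne0$. We call the three passages taken through this point a *turning step*.

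Now fix a partition with $N_K=1$, the singleton being the last element. Put $d=K-1$. Let $\Sigma$ be the $d$-dimensional space of vectors $\zeta$ that are constant on each of the other clusters. For a polydisc $\mathcal B$, write $\mathcal B/4$ for the concentric polydisc of one quarter the radius.

**Lemma 5.** *There is a polydisc $\mathcal B$, centred at a real $\zeta^\circ\in\Sigma$, on which different clusters have different coordinates. For small $\delta$, and then small $\alpha$, it has the following properties.*

*(i) Let $\zeta\in\Sigma\cap\mathcal B/4$ and $\zeta'\in\Sigma\cap\mathcal B/8$ be real. Let $1\le j\le d$, and let $\xi\in\bigwedge^j\Sigma$ and $\varphi\in(\bigwedge^j\Sigma)^*$ be real and nonzero. There is a path of scale vectors with $P_\rho(\zeta)=\zeta'$ and $P_\rho(\overline{\mathcal B})\subset\mathcal B/4$, along which $\varphi\big(\bigwedge^jDP_\rho(\zeta)\,\xi\big)$ takes both signs.*

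*(ii) Some $P_\rho$ maps $\overline{\mathcal B}$ into $\mathcal B/8$ with everywhere invertible derivative.*

*(iii) A turning step followed by limit passages leads from $\zeta^\circ$ into $\Sigma\cap\mathcal B/8$.*

*Proof.* We first use the maps $Q_{c,\gamma}$. Choose $c_*$ so that $0$ has exact period $d+1$ under $z\mapsto c_*-z^2$. Define $\zeta^\circ$ by placing cluster $i$ at the point of this cycle that reaches $0$ in $i$ steps.

A *round* consists of $d+1$ maps $Q_{c,0}$ with constants $c_0,\dots,c_d$ near $c_*$. Let $\sigma_i$ be the position of cluster $i$ after $i$ steps. Near the reference orbit we have three facts.

- The map $(c_0,\dots,c_{d-1})\mapsto\sigma$ is triangular with unit diagonal.
- The end point is a locally invertible function of $(c_1,\dots,c_d)$. Indeed, on the reference orbit the end position of cluster $i$ depends to first order only on $c_i,\dots,c_d$, and the coefficient of $c_i$ is nonzero.
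- The Jacobian of the round is diagonal, with entries $\sigma_i$ times nonzero factors.

Compose two rounds, starting at $\zeta^\circ$. In the second, fix $c_0$ slightly different from $c_*$ and choose $c_1,\dots,c_d$ so as to end at $\zeta^\circ$. This correction is of second order in $c_0-c_*$, while $\partial\sigma_i/\partial c_0\ne0$. So the $\sigma_i$ of the second round are nonzero when the first round is close enough to the reference. Varying the $\sigma_i$ of the first round then gives a loop at $\zeta^\circ$ whose Jacobian on $\Sigma$ is any prescribed small diagonal matrix $D$.

Replace the last map of the loop by $Q_{c,1}$, shifting $c$ to keep the end point. The Jacobian becomes $(1+\Pi)D$, where $\Pi e=\langle e\rangle$. Concatenate $d+1$ such loops and consider

$$H(D_0,\dots,D_d)=\varphi\Big(\textstyle\bigwedge^j\big((1+\Pi)D_d\cdots(1+\Pi)D_0\big)\,\xi\Big).$$

This polynomial is affine in each diagonal entry and vanishes at the origin.

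It is not identically zero. Let $w_i=N_i/n$. A principal minor of $1+\Pi$ equals $1+\sum w_i$, summed over its indices. A minor whose row and column sets differ in one index equals some $\pm w_i$. Choose a $j$-element index set on which $\xi$ has a nonzero coordinate, and one on which $\varphi\circ\bigwedge^j(1+\Pi)$ has a nonzero coordinate. Join them by $d$ moves, each changing at most one index. Taking the $D$'s to be the corresponding coordinate projections gives $H\ne0$.

On the vertices of any cube centred at the origin, $H$ thus has mean zero and is not always zero. It takes both signs there, with a margin that is uniform over unit $\xi,\varphi$ by compactness. Take the cube so small that all the Jacobians have norm below $1/20$ for the maximum norm of $\mathbb C^n$.

We may now move the initial point within $\mathcal B$, and adjust the last $d$ constants to reach a prescribed end point. If $\mathcal B$ is small enough, this preserves the signs, keeps the Jacobians at the vertices invertible, and keeps the derivative below $1/16$ on $\overline{\mathcal B}$. A segment joining two vertices gives (i), and a vertex gives (ii).

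These inequalities are strict, and the end point is locally invertible in the last $d$ constants. By Lemma 4, (i) and (ii) therefore persist for small $\delta$ and then small $\alpha$. For (iii), replace the first map of the reference round by a turning step. ∎

We fix these choices and return to $F$. Let $\mathcal D=\{|M|<8\}$. A *block* is a relation

$$M=Y(M',\zeta),\qquad\zeta'=Z(M',\zeta),\qquad (Y,Z):\mathcal D\times\mathcal B\to\mathcal D/4\times\mathcal B/4 .$$

It is *actual* if it is an open piece of the graph of an iterate of $F$. A map $P_\rho$ with $P_\rho(\overline{\mathcal B})\subset\mathcal B/4$ defines the *limit block* $(M_*(\zeta),P_\rho(\zeta))$. Here $M_*$ solves $\langle X^2\rangle=1+\psi_*$ and does not depend on $\rho$. By Lemma 2 and the implicit function theorem, passages whose scales tend to $\rho$, with all $m,l\to\infty$, give actual blocks converging to this limit block.

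Normalize $\mathcal D\times\mathcal B$ to the unit polydisc. By Cauchy's estimate, blocks have Lipschitz constant at most $1/3$ on the quarter polydisc. The matching equations of any chain of blocks, finite, infinite or periodic, thus have a unique solution for given end data. A change $i$ places away alters that solution by $O(3^{-i})$. In particular, a concatenation of blocks is a block.

A chain extending infinitely into the future determines its initial $M$ as a function of $\zeta$. We call this graph its *leaf*. The first block maps it to the next leaf by a map $\mathcal B\to\mathcal B/4$, whose derivative we call the *leaf derivative*.

For an actual block $A$ of duration $T_A$, the chain $AAA\dots$ contains a periodic point with coordinate $\zeta_A\in\Sigma$. Its leaf derivative $C_A$ has norm at most $1/3$, and the eigenvalues of $C_A$ are $N-1$ of the $N$ multipliers. Order those on $\Sigma$ as $|\lambda_1|\ge\dots\ge|\lambda_d|$, and put $\lambda_{d+1}=0$.

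**Lemma 6.** *Let $0\le j\le d$ and $L>0$. Every subinterval of $J$ contains an interval on which some actual block $A$ satisfies $\zeta_A\in\mathcal B/8$ and $|\lambda_{j+1}|<e^{-LT_A}$.*

*Proof.* We use downward induction. For $j=d$, approximate the block of Lemma 5(ii) at a flexible point.

Assume the claim for some $j\ge1$. Apply it with $L'=2(j+1)L$, and take a flexible $\omega_0$ in the resulting interval. If $|\lambda_j|=|\lambda_{j+1}|$ there, then $A$ already proves the claim for $j-1$. Otherwise $\Delta=\lambda_1\cdots\lambda_j$ is real and nonzero near $\omega_0$. The powers of $W=\Delta^{-1}\bigwedge^jC_A|_\Sigma$ then converge to a rank-one projection $\xi_A\otimes\varphi_A$.

Consider $A'=A^kB_0B$, written in order of time. Along its periodic orbit, the normalized exterior power of the $i$th leaf derivative of $A$ is $W+O(3^{-i}+3^{i-k})$. These errors are summable, so the product converges to $\xi_-\otimes\varphi_+$, where

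$$\xi_-=\lim_{i\to\infty}W_{-1}\cdots W_{-i}\,\xi_A,\qquad\varphi_+=\lim_{i\to\infty}\varphi_AW_i\cdots W_1 .$$

Here $W_{-i}$ and $W_i$ are the corresponding factors before and after $B_0B$ in the chain $\dots AAB_0BAA\dots$. Consequently,

$$\Delta^{-k}\,\mathrm{tr}\textstyle\bigwedge^jC_{A'}|_\Sigma\ \longrightarrow\ G(B,\omega)=\varphi_+\big(\bigwedge^j(C_BC_{B_0})\,\xi_-\big), \tag{11}$$

where $C_{B_0}$ and $C_B$ are the leaf derivatives in that chain. The convergence is locally uniform in $B$ and $\omega$, and $G$ is continuous.

First let $B$ be a limit block at $\omega_0$. Its equation $M=M_*(\zeta)$ does not involve $\rho$. Hence neither $\xi_-$, nor $C_{B_0}$, nor the point $\zeta_{\rm in}$ at which the chain enters $B$ depends on $\rho$.

We can choose the actual block $B_0$ so that $\xi=\bigwedge^jC_{B_0}\xi_-\ne0$. To see this, note that the past $\dots AA$ defines the unstable curve $\zeta=\zeta^u(M)$, $M\in\mathcal D$. It is transverse to all leaves, since both slopes are at most $1/3$. Projection along its tangent identifies the leaf derivatives with the maps induced by $DF^{T_A}$ on its normal bundle, and these depend only on the point of the curve. Thus $\xi_-$ vanishes exactly at the zeros of a holomorphic vector function of the coordinate $M$ at which the chain enters $B_0$. This function is nonzero at the periodic point, so it has finitely many zeros in $\mathcal D/4$.

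Take $B_0$ close to the block of Lemma 5(ii), so that $C_{B_0}$ is invertible. Its first passage can have arbitrarily large $m$. Different values of $m$ give different entry points, because $m(T+l_0)$ is the first multiple of $T+l_0$ at which the orbit is near $p$ instead of $0$. Some choice therefore avoids the zeros.

The function $G$ is now analytic on the open set of scale vectors with $P_\rho(\overline{\mathcal B})\subset\mathcal B/4$ and $P_\rho(\zeta_{\rm in})\in\mathcal B/8$. When $P_\rho(\zeta_{\rm in})=\zeta_A$, we have $\varphi_+=\varphi_A$, and so

$$G=\varphi_A\big(\textstyle\bigwedge^jDP_\rho(\zeta_{\rm in})\,\xi\big).$$

By Lemma 5(i), $G$ takes both signs on one connected component. Join two such points by a polygonal path parallel to the axes, and translate it slightly so that $G\ne0$ at its vertices. On one edge, $G$ has opposite signs at the ends.

Lemma 3 approximates this edge by one actual block $B(\omega)$ over a short parameter interval. The function $G(B(\omega),\omega)$ has opposite signs at the ends of that interval. Fix this block. By (11) and the intermediate value theorem, for every large $k$ there is a parameter in the interval with

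$$\mathrm{tr}\textstyle\bigwedge^jC_{A'}|_\Sigma=0,\qquad\zeta_{A'}\in\mathcal B/8 .$$

This trace is the $j$th elementary symmetric function of the new eigenvalues $\lambda_i'$. Its vanishing gives $|\lambda_j'|\le\binom dj|\lambda_{j+1}'|$. For $j=d$ this means $\lambda'_d=0$. For $j<d$, the spectral radius of $\bigwedge^{j+1}C_A|_\Sigma$ is below $e^{-L'T_A}$, so

$$|\lambda'_{j+1}|^{j+1}\le\big\|\textstyle\bigwedge^{j+1}C_{A'}|_\Sigma\big\|\le Ce^{-L'kT_A},$$

with $C$ independent of $k$. Hence $|\lambda_j'|\le C'e^{-2LkT_A}$. The durations of $B_0$ and $B$ are fixed, so this is below $e^{-LT_{A'}}$ for large $k$. The inequality persists on an interval. ∎

*Proof of the Theorem.* There are finitely many partitions, and the assertions are local in the parameters. It therefore suffices to treat one partition in one neighbourhood $\mathcal U$.

In any subinterval of $J$, Lemma 6 gives a block $A$ with $|\lambda_1|<5^{-T_A}$ near a flexible point. Its periodic orbit lies in the invariant cube $[-1,1]^N$, where $\|DF\|\le4$. On the $K$-dimensional cluster subspace, the product of any two of its multipliers therefore has modulus below one.

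Start where the unstable curve of $A$ meets $M=M_*(\zeta)$. Go to $\zeta^\circ$ by Lemma 5(i), continue by Lemma 5(iii), and go on to $\zeta_A$ by Lemma 5(i). Let the scale $\rho_1$ in (10) run over a short interval about its turning value, with all other scales fixed. Approximate this family by passages of $F$ using Lemma 3, and close the chain with $A^k$.

Regard the mean $M$ at the turning point as a free variable, and omit the first equation of (7) at that point. As $k\to\infty$, the block $A^k$ converges to two separate conditions: its input lies on the leaf of $AAA\dots$, and its output lies on the unstable curve. In the limit, the remaining equations are solved successively and nondegenerately, starting from that curve. The implicit function theorem gives a unique nearby solution when $k$ and all the $m,l$ are large. By uniqueness, it lies in the cluster subspace.

The omitted equation becomes $\mathcal E(M,\omega)=0$, where $\mathcal E$ is close to (10) together with its $M$-derivatives. So $\mathcal E$ is strictly convex in $M$, and its minimum changes sign over the parameter interval. Let $\omega_1$ be a parameter at which the minimum is zero and which is a limit of parameters where it is negative.

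The equations (7) have full rank, so a root of $\mathcal E$ is multiple exactly when the corresponding periodic orbit has a multiplier equal to $1$. At $\omega_1$ we therefore have such a multiplier.

Keep all the $m,l$ fixed and increase $k$. On the cluster subspace, the second exterior power of the return derivative tends to zero, by the choice of $A$. Since one multiplier equals $1$, the other $K-1$ tend to zero. The $N-K$ multipliers that split clusters also tend to zero. Indeed, by symmetry each is a product of scalar factors along the orbit, and the factors contributed by $A^k$ differ by summable errors from an eigenvalue of $C_A$. Fix $k$ so large that these $N-1$ multipliers lie inside the unit circle.

For $\omega$ near $\omega_1$ with $\min\mathcal E<0$, the return map has exactly two nearby fixed points, and neither has multiplier $1$. On the one-dimensional centre manifold they are consecutive simple zeros of the return map minus the identity. One of them thus has its central multiplier slightly below $1$, and it is a sink. Its partition is exactly the prescribed one, by (8), the choice of $\mathcal B$, and the injectivity and symmetry of the chart (4). As $\omega\to\omega_1$, its relaxation time tends to infinity.

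Hence, for each integer $i$, the parameters having a sink with this partition and relaxation time greater than $i$ are dense in $J$. They also form an open set. This proves (a), and intersecting over $i$ proves (b). ∎

These attractors persist under the noise considered in [3], in which terms $\eta r_i(t)$ with $|r_i(t)|\le1$ are added to (1). Near a sink, the return map contracts a suitable norm. For small $\eta$, every noisy orbit starting in a fixed neighbourhood stays there and eventually remains within $O(\eta)$ of the sink. For a sink with $K=N$, it then shows $N$ distinct elements forever, at any precision finer than half the smallest distance between the elements of the sink. The permissible $\eta$ depends on the sink.

Thus, the few-cluster description of the partially ordered phase of type II cannot hold for almost all initial conditions throughout that phase. The number of clusters of an attractor reaches its largest possible value $N$, and generically in $\mathcal U_N$ no single time scale bounds the relaxation, even at fixed $N$. The proof gives no lower bound on the basin volumes, which may be far too small to appear in samples such as those of [3,4]. It does not decide an individual value such as $a=1.6$, and the residual set in (b) may have measure zero. A distinction between the ordered and partially ordered phases in this region must therefore rest on the sizes of the basins, since many-cluster attractors do exist.

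&nbsp;

[1] K. Kaneko, Physica D **41**, 137 (1990).

[2] M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: a review*, arXiv:2211.11245.

[3] S. C. Manrubia and A. S. Mikhailov, Europhys. Lett. **50**, 580 (2000); cond-mat/9912054.

[4] G. Abramson, *Long transients and cluster size in globally coupled maps*, nlin/0010049.

[5] N. J. Balmforth, A. Jacobson and A. Provenzale, Chaos **9**, 738 (1999).

[6] A. Pikovsky, O. Popovych and Yu. Maistrenko, Phys. Rev. Lett. **87**, 044102 (2001).

[7] O. Popovych, Yu. Maistrenko and E. Mosekilde, Phys. Rev. E **64**, 026205 (2001).

[8] R. Carvalho, B. Fernandez and R. Vilela Mendes, *From synchronization to multistability in two coupled quadratic maps*, nlin/0005053.

[9] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[10] A. Avila and C. G. Moreira, Publ. Math. IHÉS **101**, 1 (2005).

[11] J. F. Alves, C. Bonatti and M. Viana, Invent. Math. **140**, 351 (2000).

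[12] S. E. Newhouse, Topology **13**, 9 (1974).

[13] J. Palis and M. Viana, Ann. Math. **140**, 207 (1994).

[14] C. Bonatti, L. J. Díaz and E. R. Pujals, Ann. Math. **158**, 355 (2003).

[15] L. P. Shilnikov, Math. USSR Sbornik **3**, 353 (1967).

[16] P. Berger, S. Crovisier and E. Pujals, *Germ-typicality of the coexistence of infinitely many sinks*, arXiv:2103.16697.

[17] D. Li and D. Turaev, *Persistence of heterodimensional cycles*, Invent. Math. **236**, 1413 (2024).
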